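\documentclass[prd,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Semirelativistic potential model for glueballs
with a helicity-flipping scalar confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two-gluon glueballs are described by a semirelativistic Hamiltonian for
massless, pointlike, transverse gluons. A helicity-conserving Cornell
potential is completed by the rotational energy of the string and by a
scalar confinement which flips both helicities. The tension is fixed by
Casimir scaling, so that only two parameters are fitted. We prove that
the levels of each channel depend on a single elementary function, and we
derive the stability domain of the model and upper and lower bounds on
its masses. The lattice masses of the two lightest $0^{++}$, $0^{-+}$,
$2^{++}$ and $2^{-+}$ glueballs are reproduced with a root mean square
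deviation of 1.9\%, against 4.1\% for the best earlier constituent model
known to us. The deviation is 0.9\% without the second tensor state,
which is not well described. The $3^{++}$ state is 10\% too light.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The masses of the lightest glueballs of the pure SU(3) gauge theory are
now known from the lattice to about one percent, in units of the square
root of the string tension $\sigma$ \cite{athe20}. Potential models,
which give these states a simple interpretation, have remained much less
accurate (see Ref.~\cite{chev26} for a review).

Starting from the work of Cornwall and Soni \cite{corn83}, Brau and Semay
built a semirelativistic model with three parameters, in which a scalar
confinement plays an essential role \cite{brau04}. It reproduces the
lattice masses to about 5\%. But it needs a gluon size, it neglects the
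coupling between orbital momenta, and it contains light $J=1$ states that
the lattice does not find. Its authors also pointed out that their state
dependent gluon mass should be replaced by an operator.

The $J=1$ states disappear if the gluons are transverse
\cite{barn81,szcz03,math08,chev25}. The difficulty is then the
pseudoscalar. It is found below the tensor in
Refs.~\cite{szcz03,vise26}, contrary to the lattice, and it is moved by
an adjustable instanton-induced shift in Ref.~\cite{math08}. The most
accurate constituent spectrum that we know is that of Viseur, Semay and
Chevalier \cite{vise26}, who use massive transverse gluons and a smeared
hyperfine term. It deviates from the lattice by about 4\%. The recent
model of Shuryak and Zahed \cite{shur26} has more parameters, and its
Schr\"odinger equation gives 1.18 for the ratio of the first two
pseudoscalar masses, instead of 1.38.

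In this paper, we carry the scalar confinement over to transverse gluons.
For such particles, a scalar coupling is a pure helicity flip. We show
that this interaction separates the scalar from the pseudoscalar in the
right direction at every radial level. Together with the known string
correction, it divides the deviation from the lattice by more than two
for the states with $J\le 2$. The helicity states, the Cornell potential
and the string correction are taken from earlier works. To our knowledge,
the independent scalar term and the method of solution are new.

The Hamiltonian is defined in Sec.~\ref{sec:ham}. Its general properties
and its spectrum are given in Sec.~\ref{sec:res}, and our conclusions in
Sec.~\ref{sec:conc}. The proofs are gathered in three appendices.

\section{Hamiltonian}
\label{sec:ham}

In the rest frame of the glueball, the gluons have momenta $\pm\bm p$ and
helicities $\lambda_1,\lambda_2=\pm1$. With $p=|\bm p|$, we write
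\begin{equation}
\label{h}
H = 2p + V_{\text{SR}} + V_{\text{conf}}.
\end{equation}
It contains no gluon mass, no gluon size and no additive constant.

\subsection{Gluon vertices}
\label{ssec:vert}

When a gluon is scattered from $(\bm k,\lambda)$ to $(\bm k',\lambda')$,
its electric and magnetic polarizations form the two combinations
\begin{equation}
\label{opm}
O_\pm=\frac12\left[\bm\epsilon'^*\cdot\bm\epsilon\pm
(\hat{\bm k}'\times\bm\epsilon'^*)\cdot
(\hat{\bm k}\times\bm\epsilon)\right]
=\frac{1\pm\lambda\lambda'}{2}\,\bm\epsilon'^*\cdot\bm\epsilon,
\end{equation}
where we have used
$\hat{\bm k}\times\bm\epsilon=-i\lambda\bm\epsilon$. The vertex $O_+$ is
the polarization structure of the energy density $\bm E^2+\bm B^2$, and
it conserves the helicity. The vertex $O_-$ is that of the Lorentz scalar
$\bm E^2-\bm B^2$, and it flips the helicity.

For a central potential $V(r)$ with Fourier transform $\widetilde V$, we
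denote by $[V]_\pm$ the operator whose kernel is
$\widetilde V(\bm p-\bm p')\,O_\pm^{(1)}O_\pm^{(2)}$. If $V$ is simply
projected on transverse polarizations, each gluon receives the vertex
$O_++O_-$. Flips are then present, but their strength cannot be varied.

\subsection{Short range potential}
\label{ssec:sr}

The tree amplitudes $++\to--$ and $++\to+-$ vanish for massless gluons
\cite{park86}. Accordingly, we keep only the helicity-conserving part of
the Coulomb interaction,
\begin{equation}
\label{vsr}
V_{\text{SR}}=-3\alpha_S\,[1/r]_+ .
\end{equation}
Magnetic corrections are not included, so $\alpha_S$ is an effective
coupling.

\subsection{Confinement potential}
\label{ssec:conf}

Quark confinement is often written as a mixture of vector and scalar
exchanges \cite{luch91}. In the same spirit, we take
\begin{equation}
\label{vconf}
V_{\text{conf}}=a_G\,[r]_+ +\beta\,a_G\,[r]_-
-\frac{a_G}{6}\,\Lambda^2\,\frac1p\,[1/r]_+\,\frac1p,
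\qquad a_G=\frac94\,\sigma .
\end{equation}
The factor $9/4$ is the Casimir scaling used in Ref.~\cite{brau04} and
observed on the lattice \cite{bali00}. The second term is the scalar
confinement, with strength $\beta\ge0$. The vertex $O_-$ vanishes in the
forward direction, so this term does not modify the tension at large
distances. Therefore $\beta$ is not a fraction of the tension, and it may
exceed 1.

The last term is the leading correction $-a_G\bm L^2/(6\mu^2r)$ due to
the inertia of the string \cite{dubi94}. It has been used for glueballs
in Refs.~\cite{kaid00,buis09}. We replace the constituent mass $\mu$ by
the operator $p$, as suggested in Ref.~\cite{brau04}. For $\bm L^2$, we
take the square of the angular momentum perpendicular to the axis of the
two gluons,
\begin{equation}
\Lambda^2=J(J+1)-(\lambda_1-\lambda_2)^2 .
\end{equation}
These prescriptions define the model. We do not claim to derive them from
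QCD.

\subsection{Helicity channels}
\label{ssec:chan}

Bose symmetry allows three families of states
\cite{barn81,jaco59,math08}, all with positive charge conjugation:
\begin{itemize}
\item $S_\pm$, with $\lambda_1=\lambda_2$, $J$ even and parity $P=\pm1$;
\item $D$, with $\lambda_1=-\lambda_2$, $J\ge2$ and parity $P=+1$.
\end{itemize}
There is no $J=1$ state. The Hamiltonian flips both helicities or none,
so the families do not mix. In each channel, one has exactly
(appendix~\ref{sec:pw})
\begin{equation}
\label{pw}
[V]_+=\sum_L c_L V_L,\qquad [V]_-=P\sum_L(-1)^L c_L V_L,
\end{equation}
where $V_L$ is the usual radial operator for an orbital momentum $L$. The
weights $c_L$ are nonnegative and their sum is 1. They are listed in
Table~\ref{tab1}.

\section{Results}
\label{sec:res}

\subsection{General properties}
\label{ssec:gen}

Every term of $H$ scales as $p$ or as $1/p$. This suggests the Mellin
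transform, a standard tool for the relativistic Coulomb problem
\cite{herb77,leya97}. Let $u(p)$ be the reduced radial function. We set
$p=\sqrt{a_G/2}\,e^x$ and $\phi(x)=\sqrt p\,u(p)$, and we denote by
$\hat\phi(\nu)=(2\pi)^{-1/2}\int e^{-i\nu x}\phi(x)\,dx$ the Fourier
transform of $\phi$. It is shown in appendix~\ref{sec:pw} that
$\langle H\rangle=\sqrt{2a_G}\;h_{T,R}[\phi]$, with
\begin{equation}
\label{form}
h_{T,R}[\phi]=\int_{-\infty}^{\infty}
\left[T(\nu)\,|\hat\phi(\nu+i/2)|^2+R(\nu)\,|\hat\phi(\nu-i/2)|^2\right]
d\nu .
\end{equation}
The two even functions $T$ and $R$ are
\begin{gather}
\label{tr}
T=1-\frac{3\alpha_S}{2}\,C,\qquad R=N+\beta F-\frac{\Lambda^2}{6}\,C,\\
\label{nfc}
N=\sum_L c_L\rho_L,\qquad F=P\sum_L(-1)^Lc_L\rho_L,\qquad
C=\sum_L\frac{c_L}{\rho_L},\\
\label{rho}
\rho_0=\nu\coth\frac{\pi\nu}{2},\qquad
\rho_L=\frac{L^2+\nu^2}{\rho_{L-1}} .
\end{gather}
We define $H$ by this quadratic form. The following three properties are
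proved in appendix~\ref{sec:spec}.

\emph{(i) Stability.} Suppose that
\begin{equation}
\label{stab}
0\le\alpha_S<\frac{32\pi}{3(3\pi^2+16)}\approx0.735
\quad\text{and}\quad
0\le\beta<\frac{\pi^2+8}{\pi^2-8}\approx9.56 .
\end{equation}
Then $H$ is positive and its spectrum is discrete in every channel. If
either upper limit is exceeded, $H$ is unbounded from below. No gluon
size is thus needed within the domain~(\ref{stab}), to which we restrict
ourselves.

\emph{(ii) Reduction to one function.} The masses of a channel are
\begin{equation}
\label{mass}
M_n=\sqrt{8a_G}\;\varepsilon_n=\sqrt{18\,\sigma}\;\varepsilon_n
\qquad(n=0,1,\dots),
\end{equation}
where $2\varepsilon_n$ are the eigenvalues of $h_{T,R}$. They depend on
$T$ and $R$ only through the product
\begin{equation}
\label{g}
G(\nu)=T(\nu)R(\nu).
\end{equation}
They do not decrease when $G$ increases, and they are multiplied by
$\sqrt s$ when $G$ is multiplied by a constant $s$.

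\emph{(iii) Parity splitting.} The channels $S_+$ and $S_-$ are
degenerate for $\beta=0$, as in the model of Barnes \cite{barn81}. For
$\beta>0$, one has $M_n(0^{++})<M_n(0^{-+})$ for every $n$.

\subsection{Mass formulas}
\label{ssec:bounds}

By property (ii), both $T$ and $R$ can be replaced by $\sqrt G$. The
Hamiltonian then becomes symmetric under $x\to-x$, and one even and one
odd trial function are enough for the first two levels. For any $j>0$, we
find (appendix~\ref{sec:bounds})
\begin{equation}
\label{up}
\varepsilon_0\le X_j\,\big\langle\sqrt G\,\big\rangle_j,\qquad
\varepsilon_1\le X_j\,\frac{8(j+1)}{(2j+1)^2}\,
\big\langle(\nu^2+\tfrac14)\sqrt G\,\big\rangle_j,\qquad
X_j=\frac{\Gamma(j)\Gamma(j+1)}{\Gamma(j+\frac12)^2}.
\end{equation}
Here $\langle\cdot\rangle_j$ is the normalized average over $\nu$ with
the weight $|\Gamma(j+i\nu)|^2$. As a test, consider the $S$ wave of the
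operator $p+r$, for which $G=\rho_0$. The choice $j=2$ gives
$2\varepsilon_0\le2.237$, whereas the known eigenvalue is 2.2322
\cite{hall02}.

Lower bounds are obtained from the rational functions
\begin{equation}
\label{f}
f(\nu)=m+\frac{b_1w}{1-b_2w^2}+\frac{b_3w}{w^2-b_4},\qquad
w=-\frac12-i\nu,
\end{equation}
with real coefficients and $0<b_2<4$. If $|f(\nu)|^2\le G(\nu)$ for all
real $\nu$, then
\begin{equation}
\label{low}
\varepsilon_0\ge m\quad\text{when $b_3=0$ or $b_4>1/4$},\qquad
\varepsilon_1\ge m\quad\text{when $b_4=0$}.
\end{equation}
This is also proved in appendix~\ref{sec:bounds}. It is in the spirit of
the local energy bounds \cite{rayn94}, but it applies to an excited level
as well.

\subsection{Spectrum}
\label{ssec:spec}

We take
\begin{equation}
\label{par}
\alpha_S=0.44,\qquad\beta=5.7 .
\end{equation}
These values have been adjusted to the lattice masses with $J\le2$,
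without a fine optimization. The coupling is close to the value 0.45 of
Ref.~\cite{math08}. Since the lattice gives $M/\sqrt\sigma$, there is no
free mass scale.

The functions $G$ are given in Table~\ref{tab2}, and the bounds in
Table~\ref{tab3}. All these numbers have been evaluated by hand from
Eqs.~(\ref{tr})--(\ref{rho}). The averages in Eq.~(\ref{up}) are computed
with the trapezoidal rule of step $1/2$, which converges exponentially
for such analytic integrands. For instance, the normalized weights for
$j=2$ at $|\nu|=0,\frac12,1,\dots$ are
\[
0.2122,\ 0.3621,\ 0.2309,\ 0.1168,\ 0.0498,\ 0.0188,\ 0.0065,\ 0.0021,\
0.0006,\ 0.0002,\ \dots
\]
For the lightest tensor, they give $\langle\sqrt G\rangle_2=1.0127$. With
$X_2=32/(9\pi)$, we obtain $\varepsilon_0\le1.146$.

The condition $|f|^2\le G$ has been checked on the same mesh, and at
intermediate points in the tightest cases. At large $\nu$, $f$ is bounded
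while $G$ grows as $|\nu|$. This is a numerical check, not a proof for
all $\nu$. By property (ii), a relative violation $\delta$ between the
points would only multiply the lower bound by $\sqrt{1-\delta}$. The two
bounds differ by 0.5\% to 2.2\%. Below, we use the upper bounds as the
masses of the model.

The masses are compared in Table~\ref{tab4} with those of the lattice
\cite{athe20} and of four earlier models. The order $0^{++}$, $2^{++}$,
$0^{-+}$ of the lightest states is reproduced. The two scalars, the two
pseudoscalars, the two pseudotensors and the lightest tensor are all
within 1.6\% of the lattice values. For these seven states, we find
$\chi^2\approx7$ with the lattice errors alone, correlations being
ignored.

To compare the models, we use the root mean square $\Delta$ of
$\ln(sM_{\text{model}}/M_{\text{lattice}})$. The factor $s$ is chosen to
minimize $\Delta$ for each earlier model, and it is kept equal to 1 for
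ours. The results are given in Table~\ref{tab5}. For all eight
$0^{\pm+}$ and $2^{\pm+}$ states, $\Delta$ is 4.8\% for
Ref.~\cite{brau04}, 4.1\% for Ref.~\cite{vise26}, and 1.9\% here. If each
of our masses is moved to the less favorable end of its interval,
$\Delta$ is still only 2.5\%.

Two remarks limit the scope of this comparison. The earlier models were
not tuned to the data of Ref.~\cite{athe20}, and we have refitted only
their scale. Moreover, the terms of our Hamiltonian were selected with
these data in view, so the agreement is a fit and not a prediction.

The model also has clear defects. It contains two excited tensors, at
$6.5\sqrt\sigma$ and $7.1\sqrt\sigma$, where the lattice finds a single
level at $6.79\sqrt\sigma$. We have compared the lighter one with the
lattice, and it gives most of the 1.9\%. A tensor close to the lightest
$2^{-+}$ state is a known problem of helicity models \cite{math08}. Next,
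the $3^{++}$ state is 10\% too light and the $4^{++}$ state is 5\% too
heavy. When the $3^{++}$ state is included, our advantage over
Ref.~\cite{vise26} becomes marginal.

\section{Conclusion}
\label{sec:conc}

We have built a potential model for two massless transverse gluons, in
which the scalar part of the confinement acts as a double helicity flip.
Compared with the model of Ref.~\cite{brau04}, it has two fitted
parameters instead of three, no gluon size and no $J=1$ state. Its
constituent mass is an operator, and all orbital components of a state
are kept. Its stability domain and the sign of its scalar--pseudoscalar
splitting are established exactly.

For the eight lightest $0^{\pm+}$ and $2^{\pm+}$ lattice states, the
deviation is less than half that of the best earlier constituent spectrum
known to us. Seven of these states are reproduced at the level of the
lattice errors. The second tensor and the states with $J\ge3$ are not.

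An interaction flipping a single helicity would mix the $S_+$ and $D$
families, and it could modify the excited tensors. It would also be
important to understand the origin of the large value of $\beta$, and to
test this value in three-gluon glueballs.

\appendix

\section{Partial waves}
\label{sec:pw}

Let $z=\cos\theta=\hat{\bm p}\cdot\hat{\bm p}'$. In the Jacob--Wick basis
\cite{jaco59}, the vertices $O_\pm$ are the Wigner functions
$d^1_{1,\pm1}=(1\pm z)/2$. The kernel of $[V]_+$ in a given channel is
obtained by integrating $\widetilde V$ over $z$ with the weight
\begin{equation}
\omega(z)=\left(\frac{1+z}{2}\right)^2P_J(z)\quad\text{for }S_\pm,\qquad
\omega(z)=\left(\frac{1+z}{2}\right)^2d^J_{22}(\theta)\quad\text{for }D,
\end{equation}
in place of the Legendre polynomial $P_L(z)$ which gives $V_L$. The
states are $(|{++}\rangle\pm|{--}\rangle)/\sqrt2$ and
$(|{+-}\rangle+(-1)^J|{-+}\rangle)/\sqrt2$. The weights for $[V]_-$ are
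therefore $\pm\frac14(1-z)^2P_J$ and $\frac14(1-z)^2(-1)^Jd^J_{2,-2}$.
Since $d^J_{2,-2}(\theta)=(-1)^Jd^J_{22}(\pi-\theta)$, both are equal to
$P\,\omega(-z)$. The expansion $\omega=\sum_Lc_LP_L$ then gives
Eq.~(\ref{pw}).

We have $\frac14(1+z)^2=\frac13P_0+\frac12P_1+\frac16P_2=d^2_{22}$. The
Clebsch--Gordan series \cite{vars88} yields
\begin{equation}
c_L=\tfrac13\delta_{LJ}+\tfrac12\langle10J0|L0\rangle^2
+\tfrac16\langle20J0|L0\rangle^2\quad\text{for }S_\pm,\qquad
c_L=\langle2\,2\,J\,{-2}|L0\rangle^2\quad\text{for }D.
\end{equation}
As a check, $[V]_++[V]_-$ reproduces the diagonal kernels of
Ref.~\cite{szcz03}.

The kernel of $(1/r)_L$ acting on $u(p)$ is $Q_L(\cosh t)/\pi$, where
$t=\ln(p/p')$ and $Q_L$ is a Legendre function of the second kind. Its
Fourier transform is the known expression \cite{herb77,leya97}
\begin{equation}
\label{gam}
\frac1\pi\int_{-\infty}^\infty Q_L(\cosh t)\cos\nu t\,dt
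=\frac12\left|\frac{\Gamma\big((L+1+i\nu)/2\big)}
{\Gamma\big((L+2+i\nu)/2\big)}\right|^2=\frac1{\rho_L(\nu)} .
\end{equation}
The reflection and recurrence formulas of $\Gamma$ give Eq.~(\ref{rho}).
Acting on $\phi$, with $\hat\nu=-i\,d/dx$, we thus have
$(1/r)_L=p^{1/2}\rho_L(\hat\nu)^{-1}p^{1/2}$ and, by inversion,
$r_L=p^{-1/2}\rho_L(\hat\nu)\,p^{-1/2}$. The Fourier transform of
$e^{\pm x/2}\phi$ is $\hat\phi(\nu\pm i/2)$, and
Eqs.~(\ref{form})--(\ref{nfc}) follow.

\section{Spectral properties}
\label{sec:spec}

Let $\mathcal H$ be the Hardy space of the strip
$|\mathrm{Im}\,\nu|<1/2$, that is, the space of the $\hat\phi$ such that
$e^{|x|/2}\phi$ is square integrable. We call a function admissible if it
is even, continuous, polynomially bounded, and larger than a positive
constant. For admissible $T$ and $R$, the form~(\ref{form}) is closed on
the elements of $\mathcal H$ for which it is finite.

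\subsection{Positivity and stability}

The infinite product for $\Gamma$ gives
\begin{equation}
\frac{\rho_L(\nu)}{\rho_L(0)}=\prod_{k=0}^\infty
\frac{1+\nu^2/(L+1+2k)^2}{1+\nu^2/(L+2+2k)^2}\ge1 .
\end{equation}
Hence $N(\nu)\ge N(0)$ and $C(\nu)\le C(0)$. Since $Q_L$ decreases with
$L$, $\rho_L(0)$ increases with $L$, and Eq.~(\ref{rho}) implies
$\rho_L(0)>L$.

The Fourier transform of $r$ is $-8\pi/q^4$ for $q\ne0$. The weight
$\omega(-z)$ vanishes as $(1-z)^2$ in the forward direction, so no
regularization is needed for $[r]_-$, and
\begin{equation}
F(\nu)=-\frac{P}{2\pi}\int_{-\infty}^\infty dt\,\cos\nu t
\int_{-1}^1\frac{\omega(-z)\,dz}{(\cosh t-z)^2}.
\end{equation}
We have $|\omega(-z)|\le\frac14(1-z)^2$, with equality for $J=0$. In
every channel, $|F(\nu)|$ is thus at most the value of $|F(0)|$ for
$J=0$, which is $\pi/4-2/\pi$. It follows that
\begin{equation}
\label{tu}
T\ge1-\frac{3\alpha_S}2\,C(0),\qquad
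R\ge U-\beta\left(\frac\pi4-\frac2\pi\right),\qquad
U=N(0)-\frac{\Lambda^2}6\,C(0).
\end{equation}

For $J=0$, one has $C(0)=3\pi/16+1/\pi\approx0.907$ and
$U=\pi/4+2/\pi\approx1.422$. Every other channel has a smaller $C(0)$ and
a larger $U$. For $J\le4$, this is seen in Table~\ref{tab1}. For $J\ge5$,
only $L\ge J-2$ occurs, so $C(0)<1/3$ and $U>J-2-\Lambda^2/[6(J-2)]$. The
last expression is $14/9$ for $J=5$ and at least $9/4$ for $J\ge6$.
Therefore $T$ and $R$ are admissible in all channels under the
conditions~(\ref{stab}), and $H$ is positive.

Both inequalities~(\ref{tu}) are equalities at $\nu=0$ in the $0^{++}$
channel. If a limit in Eq.~(\ref{stab}) is exceeded, $T(0)$ or $R(0)$ is
negative. A sufficiently wide Gaussian $\phi$ makes the corresponding
term of Eq.~(\ref{form}) negative. A translation by $x_0$ multiplies the
two terms by $e^{\pm x_0}$, so the energy has no lower bound.

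\subsection{Reduction to one function}

Let $(T,R)$ and $(T',R')$ be two admissible pairs with $TR=T'R'$, and set
$\eta=T'/T=R/R'$. Let $v$ be the Poisson integral in the strip
$0<\mathrm{Im}\,\nu<1/2$ with boundary values 0 on the real axis and
$\frac12\ln\eta$ on the upper edge. The Poisson kernel decays
exponentially, so $v$ grows at most logarithmically. By odd reflection,
$v$ extends to a harmonic function for $|\mathrm{Im}\,\nu|<1/2$.

Let $\tilde v$ be a harmonic conjugate of $v$, and $g=\exp(v+i\tilde v)$.
The functions $g$ and $1/g$ are analytic and polynomially bounded in the
strip. For real $\nu$, they satisfy
\begin{equation}
|g(\nu)|=1,\qquad|g(\nu\pm i/2)|^2=\eta(\nu)^{\pm1}.
\end{equation}
The multiplication of $\hat\phi$ by $g$ is thus unitary, and it
transforms $h_{T,R}$ into $h_{T',R'}$.

It remains to check the domains. If $\hat\phi$ is in the domain of
$h_{T',R'}$, then $g\hat\phi$ has square integrable boundary values,
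because $T$ and $R$ are bounded away from zero. For $\delta>0$, the
function $e^{-\delta\nu^2}g\hat\phi$ belongs to $\mathcal H$, with a norm
bounded by these boundary values uniformly as $\delta\to0$. Hence
$g\hat\phi\in\mathcal H$. The same argument applies to $1/g$, and the two
operators are unitarily equivalent.

In particular, we may use the pair $(1,G)$. Then a bound on
$h_{1,G}[\phi]$ controls $\int\phi^2\cosh x\,dx$. It also controls the
high frequencies of $e^{-x/2}\phi$, since $G\sim|\nu|$ at infinity. By
Rellich's compactness criterion, the spectrum is discrete. The min-max
principle gives the monotonicity in $G$. The translation $x\to x+\frac12\ln s$
turns $h_{1,sG}$ into $\sqrt s\,h_{1,G}$. This completes the proofs of
(i) and (ii).

\subsection{Parity splitting}

The channels $S_\pm$ differ only by the sign of $F$. For the $0^{++}$
channel, with $y=\nu^2$,
\begin{equation}
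2F=\frac{2+y}{1+y}\,\rho_0-\frac{1+y}{\rho_0},\qquad
\rho_0^2=y+\frac{y}{\sinh^2(\pi\nu/2)} .
\end{equation}
For $y>0$, $F<0$ is thus equivalent to $\sinh^2(\pi\nu/2)>2y+y^2$. This
holds because $\sinh^2(\pi\nu/2)\ge\pi^2y/4+\pi^4y^2/48$. Since $F(0)<0$
too, $G$ is everywhere strictly smaller for $0^{++}$ than for $0^{-+}$
when $\beta>0$. The min-max principle gives (iii).

\section{Bounds}
\label{sec:bounds}

\subsection{Upper bounds}

We use the pair $(\sqrt G,\sqrt G)$ and the trial function
$\phi_j=(\cosh x)^{-j-1/2}$. Euler's integral and the duplication formula
give
\begin{equation}
|\hat\phi_j(\nu\pm i/2)|^2\propto
\left|\Gamma\Big(\frac{j+i\nu}2\Big)
\Gamma\Big(\frac{j+1+i\nu}2\Big)\right|^2\propto|\Gamma(j+i\nu)|^2 .
\end{equation}
Let $I_k=\int(\cosh x)^{-k}dx$. By Parseval's identity, the integral of
the left-hand side is $I_{2j}$, while $\|\phi_j\|^2=I_{2j+1}$. The
Rayleigh quotient is therefore $2X_j\langle\sqrt G\rangle_j$, with
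$X_j=I_{2j}/I_{2j+1}$. This is the first bound~(\ref{up}).

For the odd function $\phi_j'$, the weight is multiplied by $\nu^2+1/4$,
whose average is $(2j+1)/4$. Since
$\int\tanh^2x\,(\cosh x)^{-k}dx=I_k/(k+1)$, the factor $X_j$ is replaced
by $X_j(2j+2)/(2j+1)$. This gives the second expression in
Eq.~(\ref{up}). Neither the scalar product nor the form couples $\phi_j$
to $\phi_j'$, so the larger of the two quotients is an upper bound on
$2\varepsilon_1$. It is the odd one, because $G$ may be assumed
increasing in $|\nu|$ here, as it is in all the cases of
Table~\ref{tab2}. For a general $G$, the larger of the two right-hand
sides in Eq.~(\ref{up}) must be used for $\varepsilon_1$.

\subsection{Lower bounds}

We use the pair $(1,G)$, and we write
$\hat\phi^*(\nu)=\overline{\hat\phi(\bar\nu)}$. If $|f|^2\le G$, the
inequality $|A|^2+|B|^2\ge2\,\mathrm{Re}\,(\bar AB)$ gives
\begin{equation}
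h_{1,G}[\phi]\ge2\,\mathrm{Re}\int_{-\infty}^\infty
f(\nu)\,\hat\phi(\nu-i/2)\,\hat\phi^*(\nu-i/2)\,d\nu .
\end{equation}
Suppose first that $b_3=0$ or $b_4>1/4$. Then $f$ is analytic and bounded
for $0\le\mathrm{Im}\,\nu\le1/2$. The two other factors belong to the
Hardy space of this strip, so the contour can be moved to
$\mathrm{Im}\,\nu=1/2$. On this line, $w$ is imaginary and
$\mathrm{Re}\,f=m$. Hence
\begin{equation}
\label{shift}
h_{1,G}[\phi]\ge2\int_{-\infty}^\infty\mathrm{Re}\,f(\nu+i/2)\,
|\hat\phi(\nu)|^2\,d\nu=2m\,\|\phi\|^2,
\end{equation}
and $\varepsilon_0\ge m$.

If $b_4=0$, the only singularity of $f$ in the strip is a simple pole at
$\nu=i/2$. It is cancelled when $\hat\phi(0)=0$. The
inequality~(\ref{shift}) then holds on a subspace of codimension one, and
the min-max principle gives $\varepsilon_1\ge m$.

\begin{table}[h]
\caption{Weights $c_L$ of the channels with $J\le4$, and quantities
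appearing in Eq.~(\ref{tu}).}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcccccccccc}
Channel & $\Lambda^2$ & $c_0$ & $c_1$ & $c_2$ & $c_3$ & $c_4$ & $c_5$ &
$c_6$ & $C(0)$ & $U$\\
\hline
$S_\pm$, $J=0$ & 0 & 1/3 & 1/2 & 1/6 & & & & & 0.907 & 1.422\\
$D$, $J=2$ & 2 & 1/5 & 2/5 & 2/7 & 1/10 & 1/70 & & & 0.712 & 1.664\\
$S_\pm$, $J=2$ & 6 & 1/30 & 1/5 & 8/21 & 3/10 & 3/35 & & & 0.433 & 2.321\\
$D$, $J=3$ & 8 & & 1/7 & 5/14 & 1/3 & 1/7 & 1/42 & & 0.361 & 2.608\\
$D$, $J=4$ & 16 & & & 5/42 & 1/3 & 27/77 & 1/6 & 1/33 & 0.253 & 3.511\\
$S_\pm$, $J=4$ & 20 & & & 1/21 & 2/9 & 29/77 & 5/18 & 5/66 & 0.227 & 3.884\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{First values of $G(\nu)$ for $\alpha_S=0.44$ and $\beta=5.7$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$\nu$ & $0^{++}$ & $0^{-+}$ & $2^{++}$ ($D$) & $2^{++}$ ($S_+$) &
$2^{-+}$ & $3^{++}$ & $4^{++}$ ($D$)\\
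\hline
0   & 0.2302 & 0.9106 & 0.6937 & 1.6773 & 1.6374 & 2.0826 & 2.8747\\
0.5 & 0.3483 & 1.0604 & 0.8271 & 1.7520 & 1.7114 & 2.1291 & 2.9126\\
1   & 0.6752 & 1.3302 & 1.1437 & 1.9376 & 1.8992 & 2.2626 & 3.0233\\
1.5 & 1.1207 & 1.6160 & 1.5357 & 2.1915 & 2.1622 & 2.4695 & 3.1989\\
2   & 1.6044 & 1.9414 & 1.9544 & 2.4953 & 2.4795 & 2.7363 & 3.4293\\
2.5 & 2.0925 & 2.3142 & 2.3850 & 2.8389 & 2.8358 & 3.0510 & 3.7044\\
3   & 2.5780 & 2.7251 & 2.8246 & 3.2142 & 3.2201 & 3.4031 & 4.0157\\
3.5 & 3.0618 & 3.1619 & 3.2729 & 3.6141 & 3.6252 & 3.7841 & 4.3562\\
4   & 3.5455 & 3.6159 & 3.7291 & 4.0330 & 4.0464 & 4.1872 & 4.7203\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Upper bounds~(\ref{up}) and lower bounds~(\ref{low}) on
$\varepsilon_n$, with the parameters which produce them.}
\label{tab3}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
Channel & $n$ & $j$ & Upper bound & Lower bound $m$ & $b_1$ & $b_2$ &
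$b_3$ & $b_4$\\
\hline
$0^{++}$ & 0 & 1 & 0.809 & 0.800 & 0.635 & 0.05 & 0 & \\
 & 1 & 3/2 & 1.393 & 1.370 & 0.555 & 0.04 & 0.775 & 0\\
$0^{-+}$ & 0 & 3 & 1.247 & 1.230 & 0.484 & 0.05 & $-0.05$ & 1\\
 & 1 & 3 & 1.701 & 1.675 & 0.420 & 0.02 & 1.200 & 0\\
$2^{++}$ ($D$) & 0 & 2 & 1.146 & 1.132 & 0.590 & 0.08 & 0 & \\
 & 1 & 3 & 1.670 & 1.635 & 0.485 & 0.03 & 1.105 & 0\\
$2^{++}$ ($S_+$) & 0 & 4 & 1.526 & 1.510 & 0.430 & 0.04 & 0 & \\
$2^{-+}$ & 0 & 4 & 1.513 & 1.500 & 0.440 & 0.04 & 0 & \\
 & 1 & 4 & 1.923 & 1.900 & 0.400 & 0.02 & 1.485 & 0\\
$3^{++}$ & 0 & 4 & 1.643 & 1.635 & 0.385 & 0.02 & 0 & \\
$4^{++}$ ($D$) & 0 & 5 & 1.878 & 1.865 & 0.345 & 0.02 & 0 & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Glueball masses. Ours and the lattice ones are in units of
$\sqrt\sigma$, and the deviation is the logarithm of the ratio of our
upper bound to the lattice value. The earlier models are in GeV, as
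published (set B of Ref.~\cite{brau04}, model B of Ref.~\cite{math08}).}
\label{tab4}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$J^{PC}$ & This work & Lattice \cite{athe20} & Deviation (\%) &
Ref.~\cite{brau04} & Ref.~\cite{szcz03} & Ref.~\cite{math08} &
Ref.~\cite{vise26}\\
\hline
$0^{++}$ & 3.39--3.43 & 3.405(21) & $+0.8$ & 1.855 & 1.98 & 1.724 & 1.596\\
 & 5.81--5.91 & 5.855(41) & $+0.9$ & 2.992 & 3.26 & 2.543 & 2.766\\
$0^{-+}$ & 5.22--5.29 & 5.276(45) & $+0.3$ & 2.492 & 2.22 & 2.624 & 2.309\\
 & 7.11--7.22 & 7.29(13) & $-1.0$ & 3.714 & 3.43 & 3.443 & 3.141\\
$2^{++}$ & 4.80--4.86 & 4.894(22) & $-0.6$ & 2.384 & 2.42 & 2.588 & 2.366\\
 & 6.41--6.47 & 6.788(40) & $-4.8$ & 3.447 & 3.11 & 3.077 & 3.071\\
 & 6.94--7.09 & & & 3.611 & & 3.325 & \\
$2^{-+}$ & 6.36--6.42 & 6.32(9) & $+1.6$ & 2.984 & 3.09 & 3.077 & 3.074\\
 & 8.06--8.16 & 8.18(8) & $-0.3$ & 3.862 & 4.13 & 3.732 & 3.790\\
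$3^{++}$ & 6.94--6.97 & 7.71(9) & $-10.1$ & 3.611 & 3.33 & 3.254 & 3.367\\
$4^{++}$ & 7.91--7.97 & 7.60(12) & $+4.7$ & 3.360 & 3.99 & 3.768 & \\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[h]
\caption{Root mean square deviation $\Delta$ (in \%) from the lattice
masses of Table~\ref{tab4}. The overall scale is optimized for the
earlier models only.}
\label{tab5}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Model & $J\le2$ without second $2^{++}$ & $J\le2$ & $J\le3$ & $J\le4$\\
 & (7 states) & (8 states) & (9 states) & (10 states)\\
\hline
Ref.~\cite{szcz03} & 9.9 & 9.7 & 10.1 & 9.8\\
Ref.~\cite{math08} & 6.1 & 6.1 & 7.0 & 6.8\\
Ref.~\cite{brau04} & 5.1 & 4.8 & 4.9 & 5.7\\
Ref.~\cite{vise26} & 4.3 & 4.1 & 4.3 & \\
This work, upper bounds & 0.9 & 1.9 & 3.8 & 3.9\\
This work, less favorable bounds & 1.6 & 2.5 & 4.3 & 4.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
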